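# Unique positive semidefinite solutions from the area of a planar convex set

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang, Xu and Tang proved that an underdetermined Gaussian linear system can determine every positive semidefinite $n\times n$ matrix of rank up to a constant multiple of $n$, among all positive semidefinite matrices. We give a short, self-contained proof that covers the optimal range of sampling ratios, $\alpha>1/2$. It uses no nets, no spectral limit theorems and no Gaussian comparison inequality. The main step shows that each measurement lowers a squared support function by one, and it follows from the formula for the area of a planar convex set.

## 1. Introduction

Let $S^n$ be the space of real symmetric $n\times n$ matrices, with inner product $\langle X,Y\rangle=\operatorname{tr}(XY)$ and dimension $N=n(n+1)/2$. We write $\|\cdot\|$ for the Frobenius norm. A standard Gaussian vector in $S^n$ has independent entries on and above the diagonal, with law $N(0,1)$ on the diagonal and $N(0,\frac12)$ above it. Let $A_1,\dots,A_m$ be independent such matrices, and put
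$$\mathcal A(X)=(\langle A_1,X\rangle,\dots,\langle A_m,X\rangle).$$

**Theorem.** Fix $\frac12<\alpha<1$ and $0<\xi<(\alpha-\frac12)^2$, and let $m/N\to\alpha$. There is $c=c(\alpha,\xi)>0$ such that, for all large $n$, the following hold with probability at least $1-e^{-cn^2}$.

1. Every nonzero $Y\in\ker\mathcal A$ has more than $\xi n$ negative eigenvalues.
2. Every $X\succeq0$ of rank at most $\xi n$ is the only matrix $X'\succeq0$ with $\mathcal A(X')=\mathcal A(X)$.

This contains the main matrix theorem of Wang, Xu and Tang [9, Theorem 6], which asserts the conclusion for some unspecified $\alpha<1$ and $\xi>0$.

### Previous proofs

The proof in [9] combines the large deviation principle of Ben Arous and Guionnet for the spectral measure, an $\varepsilon$-net, a uniform norm bound and the Hoffman–Wielandt inequality.

The simplest and sharpest earlier approach I know is that of Oymak and Hassibi [5], who follow Stojnic's work on vectors. They obtain explicit thresholds by computing Gaussian widths and applying Gordon's escape-through-a-mesh theorem [4]. (In [5, §5.2] they analyze trace minimization and omit the similar analysis for uniqueness.) In the other direction, Slawski, Li and Hein [8, Proposition 2] deduced from conic integral geometry [1] that uniqueness fails for $\alpha<1/2$.

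In the width approach, Gordon's theorem contains the main difficulty, which is uniformity over the whole kernel. Its standard proof has four parts:

- (a) the Gaussian min–max comparison inequality [3], proved for finite arrays by Gaussian interpolation and extended by discretization;
- (b) the construction of an auxiliary process and a check of its covariances;
- (c) a lower bound on the mean length of a Gaussian vector;
- (d) Gaussian concentration.

See [2, §13.4] for a recent account of the theorem. The kinematic formula for convex cones [1] is not a direct substitute, because the matrices with at most $r$ negative eigenvalues do not form a convex set when $1\le r<n$.

### What is new

Parts (a)–(c) are all replaced by one elementary inequality, Lemma 1, proved by computing the area of a planar set. Part (d) then takes three lines, because the Maurey–Pisier argument [6] uses the same derivative as that lemma. A fourth moment suffices to bound the width.

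To my knowledge, Lemma 1 and the resulting proof of an escape theorem are new. For convex cones, the principle that a random hyperplane removes one unit of statistical dimension is known from the Crofton formula [1]. Lemma 1 needs no convexity. The contribution is the proof, and I claim no new threshold.

Sections 2 and 3 contain the entire proof. Section 4 gives two complements that the proof does not use.

## 2. Cutting a set by random hyperplanes

### The area formula

Let $u_\theta=(\cos\theta,\sin\theta)$. If $Q\subset\mathbb R^2$ is nonempty, compact and convex, with support function $H(\theta)=\max_{z\in Q}\langle z,u_\theta\rangle$, then
$$2\operatorname{area}(Q)=\int_0^{2\pi}\big(H^2-H'^2\big)\,d\theta. \tag{1}$$

This formula is classical [7, Chapter 1], and we recall its proof. If $H$ is smooth and $H+H''>0$, the boundary of $Q$ is the curve $z=Hu+H'u'$, with $z'=(H+H'')u'$. So twice the area is $\int\det(z,z')=\int H(H+H'')$, and we integrate by parts. In general, mollify $H$ and add a small $\varepsilon>0$. This gives a support function of the preceding kind. These approximations converge uniformly, so the areas converge, and their derivatives converge to $H'$ in $L^2$.

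### Rotating two Gaussian vectors

Let $T$ be a compact, possibly empty, set of unit vectors in a finite-dimensional Euclidean space. Put
$$h_T(x)=\max_{y\in T\cup\{0\}}\langle x,y\rangle .$$
Let $g,a$ be independent standard Gaussian vectors. For each $\theta$, the pair
$$g_\theta=g\cos\theta+a\sin\theta,\qquad a_\theta=-g\sin\theta+a\cos\theta$$
has the same law as $(g,a)$.

Fix $t\ge0$, and set $f=\max(t,h_T)$ and $H(\theta)=f(g_\theta)$. Both functions are Lipschitz. Since $f$ is convex, it is differentiable at almost every $x$. At such a point there are two cases.

- If $h_T(x)\le t$, then $x$ minimizes $f$, so $\nabla f(x)=0$.
- If $h_T(x)=\langle x,y\rangle>t$ with $y\in T$, then $x$ minimizes $f-\langle\cdot,y\rangle$, so $\nabla f(x)$ is the unit vector $y$.

For fixed $\theta$ we have $H'(\theta)=\langle\nabla f(g_\theta),a_\theta\rangle$ almost surely. Hence
$$\text{given } g_\theta,\quad H'(\theta)\text{ is } N(0,1)\text{ if } h_T(g_\theta)>t,\text{ and is }0\text{ otherwise.} \tag{2}$$

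### One hyperplane

Write $z_+=\max(z,0)$.

**Lemma 1.** For every $s\ge0$,
$$\mathbb E\big(h_{T\cap a^\perp}(g)^2-s\big)_+\ \le\ \mathbb E\big(h_T(g)^2-s-1\big)_+ .$$

*Proof.* Take $t=\sqrt s$. Map each $y\in T$ to the point
$$p(y)=\big(\langle g,y\rangle,\langle a,y\rangle\big)=\langle g_\theta,y\rangle\,u_\theta+\langle a_\theta,y\rangle\,u_\theta'\ \in\mathbb R^2 .$$
Let $Q$ be the convex hull of $p(T)$ and the closed disc of radius $t$ about $0$. Its support function is $H(\theta)=\max(t,h_T(g_\theta))$.

If $y\in T\cap a_\theta^\perp$, then $p(y)=\langle g_\theta,y\rangle u_\theta$. So $Q$ contains the segment from $0$ to $R(\theta)u_\theta$, where
$$R(\theta)=\max\big(t,\,h_{T\cap a_\theta^\perp}(g_\theta)\big).$$
Polar coordinates and (1) give
$$\int_0^{2\pi}R^2\,d\theta\ \le\ 2\operatorname{area}(Q)\ =\ \int_0^{2\pi}\big(H^2-H'^2\big)\,d\theta .$$
Take expectations. The expected integrands do not depend on $\theta$, so (2) yields
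$$\mathbb E\max\big(s,h_{T\cap a^\perp}(g)^2\big)\ \le\ \mathbb E\max\big(s,h_T(g)^2\big)-\mathbb P\big(h_T(g)^2>s\big).$$
Subtract $s$ from both sides and use $z_+-\mathbf 1_{\{z>0\}}\le(z-1)_+$. ∎

### Many hyperplanes

The next lemma is a form of Gordon's theorem with different constants.

**Lemma 2.** Let $m\ge1$, and let $a_1,\dots,a_m$ be independent standard Gaussian vectors. If $\mathbb E\,h_T(g)\le w\le\sqrt m$, then
$$\mathbb P\big(T\cap a_1^\perp\cap\dots\cap a_m^\perp\ne\emptyset\big)\ \le\ 18\sqrt m\;e^{-(\sqrt m-w)^2/5}.$$

*Proof.* Take $g$ independent of the $a_i$. Put $T_j=T\cap a_1^\perp\cap\dots\cap a_j^\perp$ and $h=h_T(g)$. By compactness, $h_{T_j}(g)$ is upper semicontinuous in $(g,a_1,\dots,a_j)$, hence measurable.

If $T_m$ contains a point $y$, the mean of $h_{T_m}(g)^2$ over $g$ is at least $\mathbb E\langle g,y\rangle_+^2=\frac12$. Now apply Lemma 1 to one hyperplane at a time, conditionally on the earlier ones:
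$$\tfrac12\,\mathbb P(T_m\neq\emptyset)\le\mathbb E\,h_{T_m}(g)^2\le\mathbb E\big(h_{T_{m-1}}(g)^2-1\big)_+\le\dots\le\mathbb E(h^2-m)_+ . \tag{3}$$

We bound the tail of $h$ as Maurey and Pisier do [6]. With $t=0$ we have $h_T(a)-h_T(g)=\int_0^{\pi/2}H'(\theta)\,d\theta$. Jensen's inequality, used twice, and (2) give, for $\lambda\ge0$,
$$\mathbb E\,e^{\lambda(h-w)}\le\mathbb E\,e^{\lambda(h_T(a)-h_T(g))}\le\frac2\pi\int_0^{\pi/2}\mathbb E\,e^{\pi\lambda H'(\theta)/2}\,d\theta\le e^{\pi^2\lambda^2/8}.$$
Markov's inequality with $\lambda=4v/\pi^2$ gives $\mathbb P(h>w+v)\le e^{-2v^2/\pi^2}\le e^{-v^2/5}$ for $v\ge0$. Therefore
$$\mathbb E(h^2-m)_+=\int_0^\infty2(\sqrt m+v)\,\mathbb P(h>\sqrt m+v)\,dv\le e^{-(\sqrt m-w)^2/5}\int_0^\infty2(\sqrt m+v)\,e^{-v^2/5}\,dv .$$
The last integral equals $\sqrt{5\pi m}+5\le9\sqrt m$. Insert this in (3). ∎

## 3. Proof of the theorem

Let $r=\lfloor\xi n\rfloor$, and let $T$ be the set of $Y\in S^n$ with $\|Y\|=1$ and at most $r$ negative eigenvalues. This set is compact. Statement 1 says exactly that $T\cap\ker\mathcal A=\emptyset$. To apply Lemma 2, we bound $\mathbb E\,h_T(G)^2$ for a standard Gaussian $G\in S^n$.

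Let $Y\in T$. Write $G=G_+-G_-$ and $Y=Y_+-Y_-$ for the spectral decompositions into positive and negative parts. Let $\Pi$ be the orthogonal projection onto the range of $Y_-$, so that $\operatorname{rank}\Pi\le r$. Positive semidefinite matrices have nonnegative inner products, so
$$\langle G,Y\rangle\le\langle G_+,Y_+\rangle+\langle G_-,Y_-\rangle\le\|G_+\|\,\|Y_+\|+\|G_-\Pi\|\,\|Y_-\| .$$
Since $\|Y_+\|^2+\|Y_-\|^2=1$, two more applications of Cauchy–Schwarz give
$$\langle G,Y\rangle_+^2\ \le\ \|G_+\|^2+\operatorname{tr}(G_-^2\Pi)\ \le\ \|G_+\|^2+\sqrt r\,\|G_-^2\|. \tag{4}$$

The matrices $G$ and $-G$ have the same law. Hence $\mathbb E\|G_+\|^2=N/2$ and $\mathbb E\|G_-^2\|^2=\frac12\mathbb E\|G^2\|^2$.

A diagonal entry $\sum_kG_{ik}^2$ of $G^2$ has mean $(n+1)/2$ and variance $(n+3)/2$. An off-diagonal entry $\sum_kG_{ik}G_{kj}$ is a sum of uncorrelated centered terms and has variance $(n+2)/4$. Summing over the entries,
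$$\mathbb E\|G^2\|^2=\frac{n(2n^2+5n+5)}4\le\frac{n(n+2)^2}2 .$$
So (4) gives
$$\big(\mathbb E\,h_T(G)\big)^2\le\mathbb E\,h_T(G)^2\le w^2:=\frac N2+\frac{n+2}2\sqrt{rn}=\Big(\frac12+\sqrt\xi+o(1)\Big)N .$$

Because $\alpha>\frac12+\sqrt\xi$, the difference $\sqrt m-w$ is at least a positive constant times $n$ for large $n$. Lemma 2 now proves statement 1 with probability at least $1-e^{-cn^2}$. Any positive $c<\frac1{10}\big(\sqrt\alpha-(\frac12+\sqrt\xi)^{1/2}\big)^2$ will do.

Statement 2 follows from statement 1, as observed in [9]. Suppose that $X,X'\succeq0$, that $\operatorname{rank}X\le r$, and that $\mathcal A(X')=\mathcal A(X)$. The quadratic form of $Y=X'-X$ is nonnegative on $\ker X$, a subspace of codimension at most $r$. So $Y$ has at most $r$ negative eigenvalues. Since $Y\in\ker\mathcal A$, statement 1 forces $Y=0$. ∎

## 4. Two complements

### The condition $\alpha>1/2$ is necessary

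Exponential bounds on the success probability for $\alpha<1/2$ are given in [8]. The following direct argument shows that, whenever $m\le N/2$, both statements of the theorem fail with probability at least $\frac12$.

The subspaces $L=\ker\mathcal A$ and $L^\perp$ are uniformly distributed, and $\dim L\ge\dim L^\perp$. So $L$ is at least as likely as $L^\perp$ to contain a positive definite matrix. They cannot both contain one, because two positive definite matrices are never orthogonal. Thus, with probability at least $\frac12$, the subspace $L^\perp$ misses the open positive definite cone. A separating hyperplane then gives a nonzero $Y\succeq0$ in $L$, and $X+Y$ is a second solution for every $X\succeq0$.

### Every $\xi<1/2$ is attainable

Keeping the middle term of (4) gives the finer threshold of the width method of [5]. Only here do we use Wigner's semicircle law: the expected empirical spectral measure of $G/\sqrt{n/2}$ converges weakly to $d\sigma=\frac1{2\pi}\sqrt{4-x^2}\,dx$ on $[-2,2]$.

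Given $0<\xi<\frac12$, choose $q\in(0,2)$ with $\sigma([q,2])=\xi$, and put $\tau=q^2n/2$. Let $\mu_1,\dots,\mu_n$ be the eigenvalues of $G_-^2$. Then
$$\operatorname{tr}(G_-^2\Pi)=\tau\operatorname{tr}\Pi+\operatorname{tr}\big((G_-^2-\tau I)\Pi\big)\le r\tau+\sum_i(\mu_i-\tau)_+ .$$
So (4) gives $h_T(G)^2\le\|G\|^2+r\tau-\sum_i\min(\mu_i,\tau)$. The last sum is a bounded continuous spectral statistic after rescaling, and therefore
$$\limsup_{n\to\infty}\frac{\mathbb E\,h_T(G)^2}N\ \le\ 1+\xi q^2-\int_0^2\min(x^2,q^2)\,d\sigma\ =\ 1-\int_0^qx^2\,d\sigma\ <\ 1 .$$
By Lemma 2, the conclusions of the theorem hold whenever $1-\int_0^qx^2\,d\sigma<\alpha<1$. No $\xi\ge\frac12$ is possible when $m<N$, since $Y$ and $-Y$ cannot both have more than $n/2$ negative eigenvalues.
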